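\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Br}{\mathcal{B}r}
\newcommand{\BMW}{\mathcal{BMW}}
\newcommand{\TL}{\mathcal{T}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cau}{cau}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Faster Fourier transforms on diagram algebras]{Faster Fourier transforms on the Brauer, BMW, and Temperley-Lieb algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fast Fourier transform, Bratteli diagram, Cauchy matrix, Jones-Wenzl projector}

\begin{abstract}
We lower the exponents in the known bounds for Fourier transforms on four families of semisimple algebras. For the Temperley-Lieb algebra the number of operations per dimension drops from $O(n^3)$ to $O(n)$, which is optimal for circuits with bounded coefficients. For the Brauer and Birman-Murakami-Wenzl algebras it drops from $O(n^2)$ to $O(n^{2-1/800})$. One ingredient also reduces Maslen's $O(n^2)$ for the symmetric group to $O(n^{3/2}\log n)$.
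\end{abstract}
\maketitle

\section{Introduction}

We study the number $C(A)$ of arithmetic operations needed to compute a Fourier transform on a complex semisimple algebra $A$ of dimension $N$, that is, to pass from a given basis of $A$ to a basis of matrix units. Direct computation takes $O(N^2)$ operations. For cyclic groups the fast Fourier transform takes $O(N\log N)$, and this is the benchmark for other families.

The model noncommutative case is the symmetric group $S_n$. Clausen \cite{clausen} obtained $O(n^3N)$, and Maslen \cite{maslen} reduced this to $\frac34n(n-1)N$. Maslen, Rockmore, and Wolff \cite{MRW} carried the method over to diagram algebras. They give the bound $(4n^2-n+4)N$ for the Brauer and Birman-Murakami-Wenzl (BMW) algebras, and $\frac16(n^3+9n^2+8n-12)N$ for the Temperley-Lieb algebra. We know of no later improvement in the order of these bounds. Recent work has concerned quantum circuits \cite{BGO,FND,RRZ}, and abelian groups and Kronecker powers \cite{openai,tomar}.

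We lower all four exponents. Below, $\delta$ is the value of a closed loop, and the quantum integers are defined by $[0]=0$, $[1]=1$, $[j+1]=\delta[j]-[j-1]$.

\begin{theorem}\label{brauerthm}
Let $\Br_n$ be the Brauer algebra with its diagram basis and $\delta\notin\mathbb Z$. Then
$$C(\Br_n)=O\big(n^{2-1/800}\dim(\Br_n)\big).$$
\end{theorem}

\begin{theorem}\label{bmwthm}
Let $\BMW_n$ be the BMW algebra with its basis of descending tangles and algebraically independent parameters. Then
$$C(\BMW_n)=O\big(n^{2-1/800}\dim(\BMW_n)\big).$$
\end{theorem}

\begin{theorem}\label{tlthm}
Let $\TL_n$ be the Temperley-Lieb algebra with its diagram basis, and suppose $[j]\ne0$ for $1\le j\le n$. Then
$$C(\TL_n)=O\big(n\dim(\TL_n)\big)=O\big(\dim(\TL_n)\log\dim(\TL_n)\big).$$
For fixed real $\delta>2$ this order is attained by, and is optimal among, linear circuits with coefficients of modulus at most $2$.
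\end{theorem}

\begin{theorem}\label{symthm}
$C(\C[S_n])=O(n^{3/2}\log n\cdot n!)$.
\end{theorem}

Thus the Temperley-Lieb algebra meets the benchmark $N\log N$. For the other three families we do not reach it.

Our proofs do not use the recursion of \cite[Lemma 3.2]{MRW}. A factor set $Y$ for $A$ over $B$ calls for $|Y|$ transforms on $B$, so the reduced complexity of $B$ is multiplied by $|Y|\dim B/\dim A$. This ratio is $1$ for coset representatives, but has order $n$ for the factor sets used there.

Section \ref{back} fixes the model of computation. Section \ref{ind} speeds up induction for the symmetric group and proves Theorem \ref{symthm}. Section \ref{main} proves the other three theorems, with the counting arguments deferred to two appendices. Section \ref{further} lists what remains open.

\section{Background}\label{back}

\subsection{The complexity of a Fourier transform}
A Fourier transform of $f\in A$ is the list of matrices $\rho(f)$, where $\rho$ runs over a complete set of inequivalent irreducible matrix representations. Equivalently, it is the expansion of $f$ in a system of matrix units. As in \cite{MRW}, we take the larger of the numbers of additions and multiplications in a straight-line program with precomputed constants, and $C(A)$ is its minimum over all programs and choices of representations.

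We count \textbf{gates}, each of which forms $ax+by$ from two earlier values, with constants $a,b$. If every value is stored only up to a known nonzero factor, a gate costs one addition and one multiplication, and the factors can be removed at the end. Hence a circuit with $s$ gates gives $C(A)\le s+\dim A$, and \emph{diagonal matrices cost no gates}. We write $\log p$ for $\max(1,\log p)$ and use three standard facts about matrices with at most $p$ rows and columns.
\begin{itemize}
\item[(i)] Transposing a matrix changes its gate count by $O(p)$ \cite[Ch.~13]{BCS}.
\item[(ii)] A Toeplitz matrix can be applied with $O(p\log p)$ gates \cite[Ch.~13]{BCS}.
\item[(iii)] A Cauchy matrix $(1/(a_i-b_j))$ can be applied with $O(p\log^2p)$ gates \cite{gerasoulis}.
\end{itemize}

\subsection{Young's lattice}
For a partition $\nu\vdash\ell$ let $V_\nu$ be the irreducible \emph{right} $S_\ell$-module, of dimension $d_\nu$. Young's orthogonal basis $\{v_T\}$ is indexed by the paths $T=(T_0,\dots,T_\ell)$ from $\emptyset$ to $\nu$ in Young's lattice. Juxtaposition denotes concatenation of paths. The corresponding matrix units satisfy $v_TE_{P,Q}=\delta_{TP}v_Q$, and $E_{P,Q}=\sum_\lambda E_{P\lambda,Q\lambda}$ in $\C[S_{\ell+1}]$.

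The transposition $s_j=(j\ j+1)$ acts by a symmetric matrix. It changes only the $j$th vertex of a path, and its entries depend only on vertices $j-1,j,j+1$. Its diagonal entry at $\mu\alpha\lambda$ is $1/(c(\lambda/\alpha)-c(\alpha/\mu))$, where $c$ is the content of a box. A partition of $\ell\ge1$ has $O(\sqrt\ell)$ addable and removable boxes, and their contents are distinct.

\section{The Induction Step}\label{ind}

The recursion in the next proof is Maslen's \cite{maslen}. Its block structure is a form of Mackey's theorem and is also used in quantum circuits \cite{BGO}. Our saving comes from observing that every block is either a scalar, which is free, or a Cauchy matrix. For $\alpha\vdash j$ with first row $\alpha_1$ and first column $\alpha_1'$, put
$$\cau(\alpha)=\min\{\sqrt j\log^2j,\ (\alpha_1+\alpha_1')\log j\}.$$

\begin{lemma}\label{induce}
Let $\nu\vdash\ell$, $y_1,\dots,y_{\ell+1}\in V_\nu$, and $\sigma_j=s_\ell\cdots s_j$, with $\sigma_{\ell+1}=1$. The vectors
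$$G=\sum_{j}y_j\otimes\sigma_j\in V_\nu\otimes_{S_\ell}\C[S_{\ell+1}]=\bigoplus_{\lambda\supset\nu}V_\lambda,\qquad z_j=\sum_{i\le j}y_is_{j-1}\cdots s_i\quad(j\le\ell)$$
can be computed in Young's bases with $O\big(\sum_T\sum_{j=1}^\ell\cau(T_j)\big)$ gates, where $T$ runs over the paths to $\nu$. The $y_j$ can be recovered from $G$ with $O(\ell^2d_\nu)$ gates.
\end{lemma}
\begin{proof}
Let $\mathcal M_j=V_\nu\otimes_{S_{j-1}}\C[S_j]$. Since $s_j$ commutes with $S_{j-1}$, the rule $y\otimes a\mapsto y\otimes s_ja$ defines a map $\phi_j:\mathcal M_j\to\mathcal M_{j+1}$. Set
$$G_1=y_1\otimes1,\qquad G_{j+1}=\phi_jG_j+y_{j+1}\otimes1.$$
Then $G_{\ell+1}=G$, and $z_j$ is the image of $G_j$ under $y\otimes a\mapsto ya$.

Let $Q$ be a path from $\mu\vdash j-1$ to $\nu$, and $S$ a path from $\emptyset$ to $\alpha\vdash j$ with $\alpha\supset\mu$. The element $[Q,S]=v_{PQ}\otimes E_{P\alpha,S}$ does not depend on the choice of a path $P$ to $\mu$. These elements span $\mathcal M_j$ and there are $jd_\nu$ of them, so they form a basis. For $j=\ell+1$ it is Young's basis of $\bigoplus V_\lambda$.

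Let $j\le\ell$ and write $Q=\mu Q'$, where $Q'$ starts at $\beta\vdash j$. Expanding $s_jE_{P\alpha,S}$ in matrix units of $S_{j+1}$ gives
$$\phi_j[\mu Q',S]=\sum_{\lambda\supset\alpha,\beta}(s_j)_{\mu\beta\lambda,\,\mu\alpha\lambda}\,[Q',S\lambda].$$
So the step splits into blocks indexed by $(Q',S)$. If $\alpha\ne\beta$, then $\mu=\alpha\cap\beta$ and $\lambda=\alpha\cup\beta$ are forced, and the block is a scalar. If $\alpha=\beta$, then $T=SQ'$ is a path to $\nu$ and $v_T\otimes1=\sum_\lambda[Q',S\lambda]$. In coordinates, this block is
$$G_{j+1}(\lambda)=y_{j+1}(T)+\sum_{\mu}\frac{G_j(\mu)}{c(\lambda/\alpha)-c(\alpha/\mu)},\qquad z_j(T)=\sum_\mu G_j(\mu).$$
The matrix here is a Cauchy matrix of order $O(\sqrt j)$. The contents are integers in $[-\alpha_1',\alpha_1]$, so it is also a submatrix of a Toeplitz matrix of order $\alpha_1+\alpha_1'+1$. It therefore costs $O(\cau(\alpha))$ gates.

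The map $(G_j,y_{j+1})\mapsto G_{j+1}$ is bijective, by the coset decomposition of $S_{j+1}$. Inverting its $d_\nu$ nonscalar blocks directly costs $O(\ell d_\nu)$ gates for each $j$.
\end{proof}

\begin{theorem}[cf. Theorem \ref{symthm}]
The Fourier transform on $S_n$ in Young's orthogonal form can be computed with $O(n^{3/2}\log n\cdot n!)$ gates.
\end{theorem}
\begin{proof}
Let $\ell=n-1$. Write $f=\sum_jf_j\sigma_j$ with $f_j\in\C[S_\ell]$, and transform each $f_j$. For $\nu\vdash\ell$ and a path $R$ to $\nu$, apply Lemma \ref{induce} to the rows with index $R$ of the transforms of the $f_j$. Since $E_{R,P}E_{P\lambda,S}=E_{R\lambda,S}$, this yields the rows with index $R\lambda$ of the transform of $f$.

A partition $\alpha\vdash j$ occurs as $T_j$ for $d_\alpha^2\,\ell!/j!$ pairs $(R,T)$. Under Plancherel measure $d_\alpha^2/j!$, the lengths $\alpha_1$ and $\alpha'_1$ are distributed as the longest increasing subsequence of a random permutation, so they have mean $O(\sqrt j)$ \cite{hammersley}. The step thus costs $\ell!\sum_{j\le\ell}O(\sqrt j\log j)=O(n!\sqrt n\log n)$ gates. Dividing by $n!$ and summing over the levels of the recursion proves the theorem.
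\end{proof}

\section{The complexity of Fourier transforms on the Brauer, BMW, and Temperley-Lieb algebras}\label{main}

\subsection{Background: The Brauer Algebra}\label{brback}
We use the following facts \cite{wenzl,deligne,nazarov}. For $\delta\notin\mathbb Z$, the category of Brauer diagrams, completed under sums and summands, is semisimple. Its simple objects $X_\lambda$ are indexed by partitions. If $X$ is one strand, $X_\lambda\otimes X$ is the sum of the $X_\mu$ with $\mu$ obtained from $\lambda$ by adding or removing a box. Hence
$$\Pa_\ell(\alpha,\beta)=\Hom(X_\beta,X_\alpha\otimes X^{\otimes\ell})$$
has a basis indexed by the paths of $\ell$ such steps from $\alpha$ to $\beta$. A diagram applied to consecutive strands acts only on the corresponding segment of a path.

Let $\cup_i$ insert an arc at positions $i,i+1$, let $\cap_i$ be its reflection, and let $e_i=\cup_i\cap_i$. The Jucys-Murphy operator $x_i$ multiplies a path by $\pm(\frac{\delta-1}2+c)$ if step $i$ adds, respectively removes, a box of content $c$. It commutes with $s_j$ for $j\ne i-1,i$, and
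\begin{equation}\label{jm}
x_{i+1}s_i-s_ix_i=1-e_i.
\end{equation}

Bending one row of points around identifies $\Br_n$ with $\Pa_{2n}(\emptyset,\emptyset)$, and diagrams with matchings of $2n$ points. A closed path becomes a composite $X^{\otimes n}\to X_\lambda\to X^{\otimes n}$ of the projection and inclusion given by its two halves, which is a nonzero multiple of a matrix unit. So it suffices to pass from matchings to paths.

Sort the matchings of $2r$ points by the partner $j$ of the last point. This writes $f=\sum_{j=1}^{2r-1}s_{2r-1}\cdots s_{j+1}\cup_jf_j$, with each $f_j$ on $2r-2$ points. Then $f=H_{2r-1}$, where
\begin{equation}\label{horner}
H_0=0,\qquad H_j=s_jH_{j-1}+\cup_jf_j.
\end{equation}
In this recursion one \textbf{moving strand} crosses all the others.

\begin{lemma}\label{step}
For $r\le n$, a step of \eqref{horner} costs $O(\log^2n)$ gates per path coordinate.
\end{lemma}
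\begin{proof}
The matrix of $\cup_j$ has at most one nonzero entry for each output. The matrix of $s_j$ splits into blocks in which only vertex $j$ varies. If vertices $j-1$ and $j+1$ differ, the block has order at most $2$. If they agree, $e_j$ has rank one on the block, and \eqref{jm} gives
$$\big(x_{j+1}(P)-x_j(Q)\big)(s_j)_{PQ}=\delta_{PQ}-(e_j)_{PQ}.$$
The first factor is $-x_j(P)-x_j(Q)$. It is nonzero because $\delta\notin\mathbb Z$ and addable and removable boxes have different contents. So the block is a diagonal matrix plus a scaled Cauchy matrix of order $O(\sqrt n)$.
\end{proof}

Most blocks now have order $2$, so the saving of Section \ref{ind} is not available. Instead we change how the stationary strands are stored. We will see that $k$ symmetrized or antisymmetrized strands can be crossed at a cost of only $O(\log^2k)$ per coordinate, and that almost all of the data can be stored in that form.

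\subsection{Crossing generic windows}
\begin{definition}
A path is \textbf{generic} if the boxes it adds or removes are distinct and no two share an edge. We then also call the space $\Pa_\ell(\alpha,\beta)$ containing it generic.
\end{definition}

Let $Y=\Pa_\ell(\alpha,\beta)$ be generic. Each box involved is addable to $\alpha\cap\beta$, so the basis of $Y$ consists of all $\ell!$ orderings of these boxes, and every $e_i$ acts as zero. Fix once and for all a total order on boxes. Let $v$ be the path taking its boxes in that order, and let $x_iv=u_iv$. Then $u_i-u_j\notin\{0,\pm1\}$ for $i\ne j$. By \eqref{jm} and $s_i^2=1$, the operator $s_i$ sends a path to a multiple of itself plus a \emph{nonzero} multiple of the path with steps $i,i+1$ exchanged. Hence $Y$ is the free $\C[S_\ell]$-module on $v$.

For a right $S_\ell$-module $M$ we therefore have $M\otimes_{S_\ell}Y=M\otimes v$. A basis of $M$ gives the \textbf{standard coordinates} on this space. For a sequence $\bnu=(\nu^1,\dots,\nu^p)$ with $\nu^i\vdash\ell_i$ and $\sum\ell_i=\ell$, let $M_{\bnu}$ be the module induced from $V_{\nu^1}\otimes\dots\otimes V_{\nu^p}$. Then
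$$M_{\bnu}\otimes_{S_\ell}Y=\bigoplus_{\alpha=\gamma_0,\dots,\gamma_p=\beta}\ \bigotimes_{i}\big(V_{\nu^i}\otimes_{S_{\ell_i}}\Pa_{\ell_i}(\gamma_{i-1},\gamma_i)\big).$$
Standard coordinates in each factor give the \textbf{block coordinates}. For $\bnu=(1,\dots,1)$ these are the path coordinates of $Y$.

Now let $Y=\Pa_{\ell+1}(\alpha,\beta)$ be generic. The cycle $\sigma_1=s_\ell\cdots s_1$ moves the first strand to the end, and $\sigma_1s_{i+1}=s_i\sigma_1$. It induces the \textbf{crossing map}
$$\bigoplus_\gamma\Pa_1(\alpha,\gamma)\otimes\big(M\otimes_{S_\ell}\Pa_\ell(\gamma,\beta)\big)\longrightarrow\bigoplus_\gamma\big(M\otimes_{S_\ell}\Pa_\ell(\alpha,\gamma)\big)\otimes\Pa_1(\gamma,\beta),$$
which commutes with homomorphisms of $M$. For $M_{\bnu}$ it is the composite of the crossing maps of $V_{\nu^1},\dots,V_{\nu^p}$. The target is $M\otimes_{S_\ell}Y$, and its elements can also be written uniquely as $\sum_jy_j\otimes\sigma_jv$. We call $(y_j)\in M^{\ell+1}$ the \textbf{coset coordinates}, and define
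$$(Uy)_j=\sum_{i<j}y_is_{j-2}\cdots s_i,\qquad(Dy)_j=u_jy_j.$$

\begin{lemma}\label{cross}
\begin{itemize}
\item[]
\item[(1)] One can pass in either direction between coset coordinates and standard coordinates on the summands of the target with $\ell$ applications of $U$ and $O(\ell)$ further gates per coordinate.
\item[(2)] For any $\nu\vdash\ell$, the crossing map of $V_\nu$ costs $O(\ell^{3/2}\log^2\ell)$ gates per standard coordinate.
\item[(3)] If $\nu$ is a single row or column, it costs $O(\log^2\ell)$ gates per coordinate.
\end{itemize}
\end{lemma}
\begin{proof}
Repeated use of \eqref{jm} gives $x_{\ell+1}\sigma_j=\sigma_jx_j+\sum_{i=j}^\ell(s_{i-1}\cdots s_j)\sigma_{i+1}$. So $x=x_{\ell+1}$ acts on coset coordinates as $D+U$. The summands of the target are the eigenspaces of $x$. The one with eigenvalue $u_j$ is $M\otimes v_j$, where $v_j$ is the path $v$ with its $j$th step moved to the end.

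For suitable scalars $a_i$, the vector $v_j$ is a nonzero multiple of $(s_\ell+a_\ell)\cdots(s_j+a_j)v$. Every proper subword of $\sigma_j$ lies in $S_\ell\sigma_i$ for some $i>j$. Thus, up to a nonzero scalar, $y\otimes v_j$ is the $u_j$-eigenvector whose $j$th coset coordinate is $y$. Let $\Pi_j$ be the spectral projection for $u_j$, a polynomial of degree $\ell$ in $x$. Up to diagonal matrices, the two changes of coordinates are
$$(y_j)\mapsto\sum_j\Pi_j(y_j\otimes\sigma_jv),\qquad\xi\mapsto\big((\Pi_j\xi)_j\big)_j.$$
Expand each $\Pi_j$ in powers of $x$. Horner's rule evaluates the first map, and the second is read off from $\xi,x\xi,\dots,x^\ell\xi$. This proves (1).

On the source use the representatives $\sigma_j'=s_1\cdots s_{j-1}$. Since $\sigma_1\sigma'_j=\sigma_j$, the crossing map is the identity in coset coordinates. We have $x_1\sigma'_j=\sigma_j'x_j-\sum_{i<j}(s_{i+1}\cdots s_{j-1})\sigma_i'$. For $M=V_\nu$ the matrices $s_i$ are symmetric, so $x_1$ acts as $D-U^{\mathsf T}$. The argument for (1) now applies to the source with $U^{\mathsf T}$ in place of $U$. In the notation of Lemma \ref{induce}, $(Uy)_j=z_{j-1}$, so $U$ and $U^{\mathsf T}$ cost $O(\sqrt\ell\log^2\ell)$ gates per coordinate. This proves (2).

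If every $s_i$ acts as $\epsilon=\pm1$, then $x_{\ell+1}-x_1+\epsilon=U+U^{\mathsf T}+\epsilon$ has rank one. The matrix $K$ of the crossing map passes from an eigenbasis of $x_1$ to one of $x_{\ell+1}$, so $(D+\epsilon)K-KD$ has rank one. Hence $K_{ij}=a_ib_j/(u_i+\epsilon-u_j)$ for some $a_i,b_j$, which proves (3).
\end{proof}

\begin{lemma}\label{convert}
Let $Y=\Pa_\ell(\alpha,\beta)$ be generic and $M=M_{(\nu,1,\dots,1)}$. With $O(\ell^4)$ gates per coordinate one can pass between any two of the following coordinates on $M\otimes_{S_\ell}Y\cong M$: block coordinates; the basis $v_T\otimes w$, with $w$ a minimal coset representative; and Young's bases for a fixed decomposition of $M$ into irreducibles.
\end{lemma}
\begin{proof}
If $\ell=|\nu|$ the three agree. Otherwise write $M=M'\otimes_{S_{\ell-1}}\C[S_\ell]$, with $M'$ of the same form. The second system then consists of coset coordinates for $M'$. Each $s_i$ acts on $M'$ with at most two nonzero entries in a row, so $U$ costs $O(\ell^2)$ gates per coordinate. Lemma \ref{cross}(1) splits off the last strand for $O(\ell^3)$ gates per coordinate, and repeating this leads to block coordinates.

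For the third system, decompose the $\ell$ copies of $M'$ recursively and apply Lemma \ref{induce} to each irreducible summand. All these steps can be reversed within the same bounds.
\end{proof}

\subsection{Fourier transforms on $\Br_n$}
Assume $n$ is large, and put
$$k=\lfloor n^{1/750}\rfloor,\qquad m=k^6,\qquad b=k^{51}.$$
Let $\nu_1$ be a row of $k$ boxes, $\nu_2$ a column of $k$ boxes, and $\nu_3$ the $k^3\times k^3$ square. We embed the regular module in a slightly larger module built mostly from rows and columns. Rows and columns both have positive character on $3$-cycles, and a small proportion of squares is included to cancel this.

\begin{lemma}\label{code}
For each $\ell\le b$ there are a direct sum $\mathcal N_\ell$ of modules $M_{\bnu}$ and an injective homomorphism $\iota_\ell:\C[S_\ell]\to\mathcal N_\ell$ with the following properties in block coordinates.
\begin{itemize}
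\item[(1)] $\dim\mathcal N_\ell\le(1+1/n)^\ell\,\ell!$.
\item[(2)] For generic $Y=\Pa_\ell(\alpha,\beta)$, the \textbf{encoding} $\iota_\ell\otimes1:Y\to\mathcal N_\ell\otimes_{S_\ell}Y$ and a left inverse of it cost $O(b^5)$ gates per coordinate.
\item[(3)] The crossing map of $\mathcal N_\ell$ costs $O(bk^{-1}\log^2n)$ gates per coordinate.
\end{itemize}
\end{lemma}
\begin{proof}
For $\ell\le k^{50}=b/k$ take $\mathcal N_\ell=\C[S_\ell]=M_{(1,\dots,1)}$. Its crossing map costs $O(\ell)$ per coordinate.

For larger $\ell$ let $M_i=M_{(\nu_i,1,\dots,1)}$. Lemma \ref{embed} provides a module
$$M_1^{\oplus K_1}\oplus M_2^{\oplus K_2}\oplus M_3^{\oplus K_3}\oplus R$$
of dimension at most $(1+1/n)\ell!$ that contains the regular module, with $K_3\dim M_3=O(k^{-9}\ell!)$ and $\dim R=O(\ell^{-3/2}\ell!)$. Decompose all these modules into irreducibles, as in Lemma \ref{convert}. Embed $\C[S_\ell]$ by sending its irreducible summands identically to distinct summands of the same shape. The module $M_i$ is induced from $V_{\nu_i}\otimes\C[S_{\ell'}]$, where $\ell'=\ell-|\nu_i|$, and we apply $\iota_{\ell'}$ to the second factor. This defines $\mathcal N_\ell$ and $\iota_\ell$, and (1) follows by induction.

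To encode, convert path coordinates to Young's bases, pad with zeros, and convert each copy of $M_i$ to block coordinates. Then encode the last $\ell'$ strands recursively. To decode, reverse these steps and discard the padding. Each of the at most $b$ rounds costs $O(b^4)$ per coordinate by Lemma \ref{convert}, proving (2).

For (3), apply Lemma \ref{cross} to the first block of each summand. Rows and columns cost $O(\log^2n)$ per coordinate. The square costs $O(k^9\log^2n)$, on a fraction $O(k^{-9})$ of the coordinates. The summands of $R$ cost $O(\ell^{3/2}\log^2n)$, on a fraction $O(\ell^{-3/2})$. So each round of the construction adds $O(\log^2n)$ to the average cost. There are at most $b/k$ rounds, since each uses at least $k$ strands.
\end{proof}

\begin{theorem}[cf. Theorem \ref{brauerthm}]\label{brmain}
The Fourier transform on $\Br_n$ in the path basis can be computed with $O(n^{2-1/750}\log^2n\cdot\dim(\Br_n))$ gates.
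\end{theorem}
\begin{proof}
Divide the $2n$ points into $\lceil2n/b\rceil$ consecutive \textbf{windows} of at most $b$ points. Each subproblem arising from \eqref{horner} lives on a subset of the points and inherits a division into windows.

We store an element of $\Pa_{2r}(\emptyset,\emptyset)$ as follows. Fixing the partitions at the window boundaries gives a summand that is a tensor product of spaces $\Pa_\ell(\alpha,\beta)$. We encode the generic factors and keep path coordinates in the others. This multiplies the number of coordinates by at most $(1+1/n)^{2n}<e^2$. Let $\Gamma(r)$ be the number of gates needed to pass from matchings of $2r$ points to this stored form, maximized over the inherited divisions.

Compute $f_1,\dots,f_{2r-1}$ in stored form. Take the moving strand out of its window, keep it in path coordinates, and run \eqref{horner} one window at a time. To pass a window of $\ell$ points, fix the partition $\alpha$ before the moving strand, the partition $\beta$ after the window, and all coordinates outside this segment. The computation then takes place in $Y=\Pa_{\ell+1}(\alpha,\beta)$, and the $\ell$ new terms $f_j$ come from $\Pa_{\ell-1}(\alpha,\beta)$.

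If $Y$ is generic, then $\Pa_{\ell-1}(\alpha,\beta)=0$ and the step is a crossing map. It commutes with encoding, so Lemma \ref{code}(3) applies. Over all windows these steps cost $O(nk^{-1}\log^2n)(2r-1)!!$ gates.

If $Y$ is not generic, decode the current vector and the $\ell$ new terms, perform $\ell$ steps by Lemma \ref{step}, and encode the result. Since $\dim\Pa_{\ell-1}(\alpha,\beta)\le\dim Y$, this costs $O(b^6\dim Y)$ gates. The segments used for different windows share at most one step. By Lemma \ref{rare}, the total cost of this case is $O(b^7\sqrt n)(2r-1)!!$.

Finally, returning the moving strand to its window costs $O(b^5)$ per coordinate. Since $b^7\sqrt n\le n^{0.976}$, we obtain
$$\frac{\Gamma(r)}{(2r-1)!!}\le\frac{\Gamma(r-1)}{(2r-3)!!}+O(n^{1-1/750}\log^2n).$$
Sum over $r\le n$. Decoding all windows at the end costs only $O(nb^4)$ per coordinate.
\end{proof}

\subsection{The BMW Algebra}
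For algebraically independent parameters $q,\varrho$, the category of Kauffman tangles is semisimple with the same branching rule \cite{BB,LR}. Put $z=q-q^{-1}$. The crossings $\tau_i$ satisfy $\tau_i-\tau_i^{-1}=z(1-e_i)$. The operators $x_{i+1}=\tau_ix_i\tau_i$ multiply a path by $q^{2c}$ or $\varrho^{-2}q^{-2c}$ when the relevant step adds or removes a box of content $c$.

We use the basis of descending tangles \cite{MW}, in which the arc at the last point passes over all others and the remaining tangle is again descending. Then \eqref{horner} holds with $\tau_j$ in place of $s_j$.

\begin{theorem}[cf. Theorem \ref{bmwthm}]
The bound of Theorem \ref{brmain} holds for $\BMW_n$.
\end{theorem}
\begin{proof}
Replace $s_i$ by $\tau_i$, and $\C[S_\ell]$ by the Hecke algebra with a symmetric seminormal form. Dimensions and multiplicities do not change, so Lemmas \ref{embed} and \ref{rare} still apply. The algebra relations were used in three places.

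First, \eqref{jm} becomes $x_{i+1}\tau_i-\tau_ix_i=zx_{i+1}(1-e_i)$. On a block of Lemma \ref{step} with equal end vertices, $x_{i+1}(P)=\varrho^{-2}/x_i(P)\ne x_i(Q)$. So the block is again diagonal plus scaled Cauchy. On a generic space $u_i/u_j\notin\{1,q^{\pm2}\}$ for $i\ne j$, and freeness follows as before.

Second, for a path whose steps $j,j+1$ add boxes of contents $c,c'$, the diagonal entries of $\tau_j$ and $\tau_j^{-1}$ are $zq^{2c'}/(q^{2c'}-q^{2c})$ and $zq^{2c}/(q^{2c'}-q^{2c})$. These form scaled Cauchy matrices. So Lemma \ref{induce} holds for either set of generators, with $\cau(\alpha)=\sqrt j\log^2j$, which is the only bound we used.

Third, in Lemma \ref{cross} take $\sigma_j=\tau_\ell\cdots\tau_j$ and $\sigma'_j=\tau_1^{-1}\cdots\tau_{j-1}^{-1}$, so that $\sigma_1\sigma_j'=\sigma_j$. On a generic space, telescoping gives
$$\sigma_j=\tau_\ell^{-1}\cdots\tau_j^{-1}+z\sum_{i=j}^\ell(\tau_{i-1}\cdots\tau_j)\,\tau_\ell^{-1}\cdots\tau_{i+1}^{-1}.$$
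Also $x_{\ell+1}\tau_\ell^{-1}\cdots\tau_j^{-1}=\sigma_jx_j$. Hence $x_{\ell+1}=D(1+zU)$. In the same way $x_1\tau_1\cdots\tau_{j-1}=\sigma_j'x_j$ gives $x_1=D(1-z\bar U^{\mathsf T})$, where $\bar U$ is $U$ formed with the $\tau_i^{-1}$. Parts (1) and (2) follow as before. If every $\tau_i$ acts as $\epsilon\in\{q,-q^{-1}\}$, then
$$\epsilon^2x_{\ell+1}-x_1=z\epsilon D\,(\epsilon^{i-j})_{i,j}$$
has rank one. So $K_{ij}=a_ib_j/(\epsilon^2u_i-u_j)$, which gives (3).
\end{proof}

\subsection{Background: The Temperley-Lieb Algebra}
The diagrams of $\TL_n$ are the noncrossing matchings of $2n$ points on a circle. For $k\le n$ the Jones-Wenzl projector $p_k$ on $k$ strands is idempotent, is killed by any cap or cup on adjacent strands, and satisfies Wenzl's recursion \cite{KL}
$$p_k\otimes1=p_{k+1}+\tfrac{[k]}{[k+1]}(p_k\otimes1)\cup_k\cap_k(p_k\otimes1)\qquad(k<n).$$
Induction on $k$ gives the single-clasp formula $\cap_k(p_k\otimes1)=p_{k-1}\sum_{i=1}^k(-1)^{k-i}\frac{[i]}{[k]}\cap_i$ of Frenkel and Khovanov \cite{FK}. Substituting it and its reflection yields
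\begin{equation}\label{clasp}
p_k\otimes1=p_{k+1}+\sum_{i,i'=1}^k(-1)^{i+i'}\frac{[i][i']}{[k][k+1]}\cup_i\,p_{k-1}\,\cap_{i'}.
\end{equation}

\subsection{Fourier transforms on $\TL_n$}
We use the recoupling basis \cite{KL} of a balanced binary tree, and insert its projectors from the leaves upward. The projectors already present then kill most terms of \eqref{clasp}.

For an interval $I$ of points and a matching $w$, let $h_I(w)$ be the number of arcs with exactly one end in $I$. Let $\mathcal F$ be a family of intervals, any two nested or disjoint, that contains all single points. Cut off each $I\in\mathcal F$ by a chord. Let $D_{\mathcal F}(w)$ be $w$ with a projector inserted along each chord, on the $h_I(w)$ strands that cross it.

\begin{lemma}\label{merge}
Let $I$ be the union of two adjacent maximal members of $\mathcal F$, with $|I|\le n$. Let $g_I(w)$ be the number of other maximal members that $w$ joins to $I$. A combination of the $D_{\mathcal F}(w)$ can be rewritten in terms of the $D_{\mathcal F\cup\{I\}}(w)$ by a matrix of determinant $1$, using at most $\sum_wh_I(w)g_I(w)$ gates.
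\end{lemma}
\begin{proof}
Number the $h=h_I(w)$ strands along the chord of $I$. Let $D^j(w)$ be $D_{\mathcal F}(w)$ with $p_{h-j}$ inserted on the first $h-j$ of them, or with nothing inserted if $h\le j$. Then $D^n=D_{\mathcal F}$ and $D^0=D_{\mathcal F\cup\{I\}}$.

If $h\le j$, then $D^j(w)=D^{j-1}(w)$. If $1\le j<h$, apply \eqref{clasp} with $k=h-j$. The first term gives $D^{j-1}(w)$. Each other term joins two adjacent strands inside the chord and two adjacent strands outside it. If either pair leads to a single member of $\mathcal F$, the projector on that member kills the term. Otherwise the term is a multiple of $D^{j-1}(w')$ for a matching $w'$ with $h_I(w')=h-2$, because $k-1=(h-2)-(j-1)$.

At most one inner pair survives, namely the one straddling the two parts of $I$. At most $g_I(w)-1$ outer pairs survive. Each surviving term costs one gate, and fewer than $h$ values of $j$ contribute. Every stage is unitriangular with respect to $h_I$.
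\end{proof}

\begin{theorem}[cf. Theorem \ref{tlthm}]\label{tlmain}
A Fourier transform on $\TL_n$ can be computed with $O(n\dim(\TL_n))$ gates.
\end{theorem}
\begin{proof}
For $0\le r\le\lceil\log_2n\rceil$, let $\Lambda_r$ divide each of the two rows, from the left, into intervals of $2^r$ points and possibly one shorter interval. Start with $\mathcal F=\Lambda_0$, so that $D_{\mathcal F}(w)=w$. Add the new intervals of $\Lambda_1,\Lambda_2,\dots$ in turn by Lemma \ref{merge}.

Consider level $r\ge1$. A matching $w$ defines a simple outerplanar graph on $\Lambda_{r-1}$, with at most $2|\Lambda_{r-1}|$ edges. Hence $\sum_Ig_I(w)\le4|\Lambda_{r-1}|=O(n2^{-r})$, where the sum is over the intervals added at this level. Since $g_I\le h_I$, for any $t>0$ we have $h_Ig_I\le tg_I+h_I^3/t$. By Lemma \ref{moment}, $h_I^3$ has mean $O(2^{3r/2})$ over all $w$. Taking $t=2^{3r/4}$ bounds the cost of level $r$ by $O(n2^{-r/4}\dim(\TL_n))$. The sum over $r$ converges.

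It remains to identify the final basis. Cutting $w$ between the rows gives two half-diagrams $u,v$ with the same number $h$ of free strands. The final basis element is $\psi_v^*\psi_u$, where $\psi_u$ is $u$ with all projectors of its row inserted and $*$ denotes reflection. A half-diagram is determined by its numbers $h_I$. For any diagram $d$, the product $p_a\,d\,p_{a'}$ is zero if $a\ne a'$ and is a multiple of $p_a$ otherwise. Induction up the tree therefore gives $\psi_u\psi_v^*=\delta_{uv}\gamma_up_h$ for scalars $\gamma_u$. If $\gamma_u$ were zero, the basis element $\psi_u^*\psi_u$ would annihilate the whole algebra, including $1$. So the elements $\gamma_u^{-1}\psi_v^*\psi_u$ are matrix units, and multiplying the coefficients by $\gamma_u$ completes the transform.
\end{proof}

The lower bound uses Morgenstern's determinant method \cite{morgenstern}, which Baum and Clausen \cite{BC} applied to groups. The determinant involved is closely related to the meander determinant \cite{DGG}.

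\begin{theorem}[cf. Theorem \ref{tlthm}]
Fix a real $\delta>2$, allow only gates with $|a|,|b|\le2$, and require the exact outputs. Then the least number of gates for a Fourier transform on $\TL_n$ is $\Theta(n\dim(\TL_n))$.
\end{theorem}
\begin{proof}
Write $\delta=q+q^{-1}$ with $q>1$. The coefficients in \eqref{clasp} have modulus at most $1$. Represent the diagrams on tensor powers of $\C^2$, with the cup $q^{1/2}|01\rangle+q^{-1/2}|10\rangle$ and the cap its adjoint. The $p_k$ become orthogonal projections and a cap has norm $\sqrt\delta$, so $0<\gamma_u\le\delta^{n/2}$. Multiplication by $\gamma_u$ thus takes $O(n)$ bounded gates. This proves the upper bound.

Conjugating a representation changes the transform by a map of determinant $1$. So the modulus $\Delta$ of the determinant of the transform does not depend on the representations chosen. To compute it, apply Lemma \ref{merge} to the initial segments of each row, which gives $\Delta=\prod_w\gamma_{u(w)}$ as above. For this tree, a cap applied after $p_a$ contributes the partial trace $[a+1]/[a]>q$ to $\gamma_u$. Hence $\gamma_u\ge q^{(n-h)/2}$. By Lemma \ref{moment}, $h$ has mean $O(\sqrt n)$, so $\log\Delta=\Omega(n\dim(\TL_n))$. Morgenstern's theorem says that any circuit with these gates has at least $\log_4\Delta$ of them.
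\end{proof}

\section{Further Directions}\label{further}

The natural goal is $O(N\log N)$ for all four families. For the Brauer, BMW, and symmetric group algebras this means $O(n\log n)$ operations per dimension, and we have not proved it. For $S_n$ the remaining gap is a factor $\sqrt n$. For the Brauer and BMW algebras our saving is small and purely asymptotic. We have not optimized the exponent $1/800$, but generic windows must be much shorter than $n$, so a large gain seems to need a way to encode windows that are not generic.

Our lower bound concerns bounded coefficients only. With unrestricted coefficients, the discrete Fourier transform is now known to take $o(N\log N)$ operations \cite{openai}, and Kronecker powers of a fixed matrix take $N(\log N)^{1/2+o(1)}$ gates (see \cite[Theorem E(a)]{tomar} and the references there). We use none of these results, and it would be interesting to know whether they can be combined with the algorithms above.

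\appendix
\section{Brauer Algebra Combinatorial Lemmas}

The moment estimate in the first proof is of the kind used for Kerov's central limit theorem \cite{IO}. We keep the notation of Lemma \ref{code}.

\begin{lemma}\label{embed}
Let $n$ be large and $k^{50}<\ell\le b$. There are integers $K_i\ge0$ and an $S_\ell$-module $R$ such that $\bigoplus_iM_i^{\oplus K_i}\oplus R$ contains the regular module and has dimension at most $(1+1/n)\ell!$, with $K_3\dim M_3=O(k^{-9}\ell!)$ and $\dim R=O(\ell^{-3/2}\ell!)$.
\end{lemma}
\begin{proof}
Define weights $w_1=w_2$ and $w_3$ with sum $1$ by
$$(w_1+w_2)\,k(k-1)(k-2)=w_3\,m(m-1).$$
Then $w_3=O(k^{-9})$. Let $\chi=\sum_iw_i\chi_{M_i}/\dim M_i$. If $\nu\vdash t$ and $g$ moves exactly $s$ points, the normalized character of $M_{(\nu,1,\dots,1)}$ at $g$ is $\frac{(t)_s}{(\ell)_s}\frac{\chi_\nu(g)}{d_\nu}$, with falling factorials; it is zero if $s>t$. Hence $|\chi(g)|\le(m/\ell)^s$.

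The function $\chi$ vanishes on transpositions, since the row and column cancel and the square is self-conjugate. The sum of all $3$-cycles of $S_m$ acts on $V_{\nu_3}$ by $\sum c^2-\binom m2=-m(m-1)/3$, where the sum is over the boxes. So the normalized character of the square on a $3$-cycle is $-1/(m-2)$. By the choice of weights, $\chi$ vanishes on $3$-cycles too.

Let $Z_s=\sum\chi(g)g$, summed over the $g$ that move exactly $s$ points, and let $Z=\sum_{s\ge4}Z_s$. Regard these central elements as real random variables, by evaluating them on a Plancherel-random $V_\lambda$. The expectation of a central element is its coefficient of the identity. Thus
$$\|Z_s\|_2^2\le\ell^s(m/\ell)^{2s}\le k^{-38s}.$$
If $g_1\cdots g_p=1$, every point moved by one $g_i$ is moved by at least two of them. For fixed $s$ and fixed even $p$, there are therefore $O(\ell^{ps/2})$ such tuples contributing to $\E Z_s^p$, and $\|Z_s\|_p=O((m/\sqrt\ell)^s)$.

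Put $\theta=\ell^{-3/2}$, $p=800$, and $Z'=\sum_{s=4}^{40}Z_s$. Then $\|Z'\|_p=O(m^4/\ell^2)=O(\theta/k)$, and
$$\E(Z-\theta)_+\le\theta^{1-p}\|Z'\|_p^p+\|Z-Z'\|_2=O(k^{-779})\le1/n.$$

Let $K_i=\lfloor(1-\theta)w_i\,\ell!/\dim M_i\rfloor$ and $M=\bigoplus M_i^{\oplus K_i}$. The multiplicity $a_\lambda$ of $V_\lambda$ in $M$ satisfies
$$a_\lambda\le(1-\theta)\sum_g\chi(g)\chi_\lambda(g)=(1-\theta)(1+Z(\lambda))\,d_\lambda.$$
Let $R$ contain $(d_\lambda-a_\lambda)_+$ copies of each $V_\lambda$. Then $M\oplus R$ contains the regular module, and
$$\dim(M\oplus R)-\ell!=\sum_\lambda d_\lambda(a_\lambda-d_\lambda)_+\le\ell!\,\E(Z-\theta)_+\le\ell!/n.$$
Finally $\dim M\ge(1-\theta)\ell!-\sum_i\dim M_i$, and $\dim M_i\le\ell!/k!$. So $\dim R\le(\theta+3/k!+1/n)\,\ell!=O(\theta\,\ell!)$.
\end{proof}

\begin{lemma}\label{rare}
Consider segments of at most $b+1$ consecutive steps in $\{1,\dots,2r\}$, any two sharing at most one step. The number of pairs consisting of one of these segments and a closed path of length $2r$ that is not generic on it is $O(b\sqrt r\,(2r-1)!!)$.
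\end{lemma}
\begin{proof}
Let $B_t$ count the closed paths whose steps $t+1,t+2$ involve equal or adjacent boxes. Given a pair as in the statement, choose a shortest nongeneric part of the segment, say steps $t'$ to $t+2$. Its first and last boxes are equal or adjacent. Steps $t'$ to $t+1$ are generic, so we may move step $t'$ to position $t+1$. This gives a path counted by $B_t$. The move is reversible given $t'$, which has at most $b$ values, and $t$ determines the segment. It therefore suffices to show $\sum_tB_t=O(\sqrt r\,(2r-1)!!)$.

If the two boxes are equal, deleting both steps shows that there are $O(\sqrt r\,(2r-3)!!)$ paths for each $t$, as required. If they are adjacent, the two steps add or remove a domino. By reversing paths we may assume they add one.

The number of paths of length $t$ from $\emptyset$ to $\lambda\vdash l$ is $a(t,l)d_\lambda$, where $a(t,l)=\binom tl(t-l-1)!!$ counts the ways to match all but $l$ of $t$ points \cite{wenzl}. A partition of $l$ or $l+2$ has $O(\sqrt{l+1})$ addable or removable dominoes. Summing over $\lambda\vdash l$ and dominoes $\nu/\lambda$, Cauchy-Schwarz gives
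$$\sum d_\lambda d_\nu=O\big(\sqrt{l+1}\sqrt{l!\,(l+2)!}\big)=O\big((l+2)!/\sqrt{l+1}\big).$$
Let $L_t$ be the number of arcs leaving $\{1,\dots,t\}$ in a uniformly random matching. The product $a(t,l)\,a(2r-t-2,l+2)\,(l+2)!$ counts the matchings with $L_t=l$ in which $t+1$ and $t+2$ are both joined to points beyond $t+2$. So the domino paths number $O\big((2r-1)!!\,\E(1+L_t)^{-1/2}\big)$.

Put $t_0=\min(t,2r-t)$. From $\Pr(L_t=l)=a(t,l)\,a(2r-t,l)\,l!/(2r-1)!!$ we get
$$\frac{\Pr(L_t=l+2)}{\Pr(L_t=l)}=\frac{(t-l)(2r-t-l)}{(l+1)(l+2)}\ge4$$
whenever $t_0\ge16$, $l\le t_0/4$ and $l\equiv t\pmod 2$. Hence $\Pr(L_t\le t_0/8)=O(2^{-t_0/8})$, and $\E(1+L_t)^{-1/2}=O((1+t_0)^{-1/2})$. The sum over $t$ is $O(\sqrt r)$.
\end{proof}

\section{Temperley-Lieb Algebra Combinatorial Lemmas}

\begin{lemma}\label{moment}
For an interval $I$ of $s\le n$ points and a uniformly random noncrossing matching of $2n$ points, $\E h_I^3=O(s^{3/2})$.
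\end{lemma}
\begin{proof}
The number of half-diagrams on $t$ points with $h$ free strands is the ballot number
$$W(t,h)=\frac{h+1}{t+1}\binom{t+1}{(t-h)/2}.$$
So $h_I=h$ for $W(s,h)W(2n-s,h)$ matchings. Since $2n-s\ge n$, we have $W(2n-s,h)=O((h+1)2^{2n-s}n^{-3/2})$, while $\dim(\TL_n)$ has order $4^nn^{-3/2}$. Let $\Sigma$ be a sum of $s+1$ independent random signs. Then
$$\Pr(h_I=h)=O\Big(\frac{(h+1)^2}{s+1}\Pr(\Sigma=h+1)\Big),$$
and $\E h_I^3=O(\E|\Sigma|^5/s)=O(s^{3/2})$.
\end{proof}

\end{document}
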